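\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ot}{\otimes}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Bnorm}[1]{\Big\|#1\Big\|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{preuve}[1][]{\noindent{\it Proof#1}: }{\hfill$\blacksquare$\smallskip}
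\numberwithin{equation}{section}

\begin{document}
\title{\bfseries On completely bounded idempotent multipliers and noncommutative $\Lambda(p)$-sets for non-even exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $q>2$, we construct an idempotent Fourier multiplier on the circle which is completely bounded on $L^p$ for some $p>2$ and unbounded on $L^q$. The examples of Harcharras give this only for $q>4$. For every $q>4$, we also construct a set of integers which is a $\Lambda(p)_{cb}$-set for some $p>4$ and is not a $\Lambda(q)_{cb}$-set. It follows that the first property has infinitely many critical exponents between $2$ and $4$, and the second has infinitely many between $4$ and $6$. The proofs use quadrics over number fields of large degree and an incidence inequality for families of positive matrices.
\end{abstract}

\section{Introduction}

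A basic problem on Fourier multipliers is to understand how their boundedness on $L^p$ depends on $p$. For idempotent multipliers, it is closely tied to the $\Lambda(p)$-set problem of W. Rudin \cite{Rud}. J. Bourgain \cite{Bou} proved that for any $2<p<\infty$ there is a $\Lambda(p)$-set $E\subset\Z$ which is not a $\Lambda(q)$-set for any $q>p$. The multiplier $M_E$ with symbol $1_E$ is then bounded on $L^p(\T)$ and unbounded on $L^q(\T)$ for all $q>p$.

Much less is known for functions with values in the Schatten space $S^p$. A multiplier is completely bounded on $L^p(\T)$ if it is bounded on $L^p(\T,S^p)$, see \cite{Pis}. The corresponding notion of $\Lambda(p)_{cb}$-set was introduced by A. Harcharras \cite{Har} in 1999. For each \emph{even integer} $p\geq4$, she obtained a $\Lambda(p)_{cb}$-set which is not a $\Lambda(q)$-set for any $q>p$; see also \cite{HNO} and \cite[Remark 4.6]{NeR}. This gives an idempotent multiplier which is completely bounded on $L^p(\T)$ and unbounded on $L^q(\T)$ for $q>p$. The method relies on expanding $\Tr|f|^p$, and it leaves the other exponents open.

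For symbols which are not required to be idempotent, M. Caspers and G. Wildschut \cite{CaW} later separated all the exponents. For idempotents, we know of no published example whose range of complete boundedness stops strictly between two even integers. The first two cases are the following.

\begin{quest}\label{quest1}
Suppose $2<q\leq4$. Is there a set $E\subset\Z$ such that $M_E$ is completely bounded on $L^p(\T)$ for some $p>2$ and unbounded on $L^q(\T)$?
\end{quest}

\begin{quest}\label{quest2}
Suppose $4<q\leq6$. Is there a subset of $\Z$ which is a $\Lambda(p)_{cb}$-set for some $p>4$ and is not a $\Lambda(q)_{cb}$-set?
\end{quest}

We answer both questions positively, for all these values of $q$. Our main result is the next theorem.

\begin{thm}\label{thA}
Suppose $2<q<\infty$ and $2<p<2+\frac{q-2}{q+2}$. Then there exists a set $E\subset\Z$ such that $M_E$ is completely bounded on $L^p(\T)$ and is not bounded on $L^q(\T)$.
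\end{thm}

Thus complete boundedness of an idempotent multiplier for some $p>2$ does not imply its boundedness for any exponent $q>2$ fixed in advance. The same holds for Schur multipliers (Corollary \ref{corSchur}). For the second question we obtain the following.

\begin{thm}\label{thB}
Suppose $4<q<\infty$ and $4<p<4+\frac{q-4}{4q-12}$. Then there exists a $\Lambda(p)_{cb}$-set $E\subset\Z$ which is not a $\Lambda(q)_{cb}$-set. Moreover, $E$ is a $\Lambda(r)$-set for all $2<r<\infty$.
\end{thm}

Call critical exponent of a set, for one of these two properties, the supremum of the $p$ for which the property holds. Both properties pass to smaller exponents $p>2$ by interpolation. Letting $q$ decrease to $2$, respectively to $4$, we get the next statement.

\begin{cor}
\begin{enumerate}
\item The interval $(2,4)$ contains infinitely many critical exponents for the complete boundedness of idempotent multipliers, and they accumulate at $2$.
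\item The interval $(4,6)$ contains infinitely many critical exponents for the property $\Lambda(p)_{cb}$, and they accumulate at $4$.
\end{enumerate}
\end{cor}

We do not obtain the full analogue of Bourgain's theorem, in which the critical exponent is prescribed. Our sets have a critical exponent somewhere in $[p,q]$.

Both constructions start from one quadratic equation over the ring of integers of a number field. We use fields of arbitrarily large degree in which such an equation can be tested modulo a random prime ideal of bounded norm. They come from the Golod--Shafarevich method, as developed in \cite{HMR}, and we take them from W. Sawin's paper on unit distances \cite{Saw}. Goh and Hatami \cite{GoH} used grids of algebraic integers to produce point-line incidence matrices whose norm as Schur multipliers on $B(\ell^2)$ is far larger than that of their uniform approximants. Adibelli and Tomon \cite[\S6]{AdT} treated points and hyperplanes. This is the closest earlier work to ours, and it concerns the endpoint $p=\infty$.

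For Theorem \ref{thA} we need finite subsets of $\Z^N$ with approximants whose norms do not depend on $N$, together with a lower bound on scalar-valued $L^q$. For Theorem \ref{thB} we adapt to positive matrices the cell decomposition argument of incidence geometry \cite{CEG}.

Here is the plan of the paper. In \S2, we fix the notation and explain how to assemble a sequence of finite sets into one subset of $\Z$. The facts on number fields are collected in \S3. We prove Theorem \ref{thA} in \S4 and Theorem \ref{thB} in \S5. In \S6, we give the consequences for Schur multipliers and say what remains open.

\section{Preliminaries}

Let $\Gamma$ be a discrete abelian group. Its dual group $G$ carries the Haar probability measure, and $e_\gamma$ is the character of $G$ given by $\gamma\in\Gamma$. For a bounded function $\psi$ on $\Gamma$, the multiplier $M_\psi$ maps $e_\gamma$ to $\psi(\gamma)e_\gamma$. We write $M_A$ when $\psi=1_A$. We denote by $\norm{M_\psi}_p$ the norm of $M_\psi$ on $L^p(G)$ and by $\norm{M_\psi}_{cb,p}$ the norm of $M_\psi\ot Id$ on $L^p(G,S^p)$.

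Let $B(\Gamma)$ be the Banach algebra of Fourier transforms of measures on $G$, with the total variation norm $\norm{\cdot}_B$. A positive definite function $\psi$ has norm $\psi(0)$. The indicator function of a coset has norm $1$. Composition with a group homomorphism does not increase the norm. By Plancherel's theorem and complex interpolation, we have for $2\leq p<\infty$
\begin{equation}\label{interp}
\norm{M_\psi}_{cb,p}\leq\norm{\psi}_\infty^{2/p}\,\norm{\psi}_B^{1-2/p}.
\end{equation}

Suppose $2<p<\infty$. For a finite family $(x_\gamma)$ in $S^p$, put
$$
\norm{(x_\gamma)}_{CR_p}=\max\Big\{\Bnorm{\sum x_\gamma^*x_\gamma}_{p/2}^{1/2},\ \Bnorm{\sum x_\gamma x_\gamma^*}_{p/2}^{1/2}\Big\}.
$$
A set $A\subset\Gamma$ is a $\Lambda(p)_{cb}$-set if there is a constant $C$ such that
\begin{equation}\label{lambdap}
\Bnorm{\sum_{\gamma\in A}x_\gamma e_\gamma}_{L^p(G,S^p)}\leq C\norm{(x_\gamma)}_{CR_p}
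\end{equation}
for all finitely supported families. It is a $\Lambda(p)$-set if this holds for scalar coefficients. The noncommutative Khintchine inequality \cite{LuP} is the estimate (\ref{lambdap}) for independent Rademacher or Steinhaus variables. We will use the following characterization from \cite{Har}, whose short proof we recall.

\begin{lemma}\label{lemHar}
Suppose $2<p<\infty$. A set $A$ is a $\Lambda(p)_{cb}$-set (resp. a $\Lambda(p)$-set) if and only if $M_\psi$ is completely bounded (resp. bounded) on $L^p(G)$ for every bounded $\psi$ supported in $A$.
\end{lemma}

\begin{preuve}
We have $\sum\hat f(\gamma)^*\hat f(\gamma)=\int f^*f$ and $\sum\hat f(\gamma)\hat f(\gamma)^*=\int ff^*$. Hence $\norm{(\psi(\gamma)\hat f(\gamma))}_{CR_p}\leq\norm{\psi}_\infty\norm{f}_p$, which gives one implication. Conversely, by the closed graph theorem the multipliers given by signs on $A$ have uniformly bounded norms. We average over the signs and apply the Khintchine inequality.
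\end{preuve}

Let $\Z^{(\infty)}$ be the group of finitely supported sequences of integers $(\gamma_i)_{i\geq1}$, with dual group $\T^\infty$. We say that $A\subset\Z^{(\infty)}$ is locally finite if, for each $i$, only finitely many $\gamma\in A$ satisfy $\gamma_i\neq0$. The next result is a form of the classical transference by lacunary substitution, see \cite{Mey}.

\begin{prop}\label{proptransfer}
Let $A\subset\Z^{(\infty)}$ be locally finite. There is an injective map $\phi\colon A\to\Z$ with the following property. Suppose $1<p<\infty$. Let $\psi$ be a bounded function supported in $A$, and let $\tilde\psi$ be equal to $\psi\circ\phi^{-1}$ on $\phi(A)$ and to $0$ elsewhere. Then $M_\psi$ is bounded (resp. completely bounded) on $L^p(\T^\infty)$ if and only if $M_{\tilde\psi}$ is bounded (resp. completely bounded) on $L^p(\T)$.
\end{prop}

\begin{preuve}
Choose integers $n_i\geq1$ such that $\sum_{\gamma\in A}|\gamma_i|\leq2^{-i-1}n_i$, and put $\omega(\gamma)=\prod_i(1-|\gamma_i|/n_i)_+$. The support of $\omega$ contains $A$, and
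\begin{equation}\label{omega}
\sum_{\gamma\in A}\big(1-\omega(\gamma)^2\big)\leq2\sum_i\sum_{\gamma\in A}\frac{|\gamma_i|}{n_i}\leq1.
\end{equation}
Let $N_i=\prod_{j<i}2n_j$. The map $\phi(\gamma)=\sum_iN_i\gamma_i$ is injective on the support of $\omega$.

The function $\omega$ is the Fourier transform of a probability measure $\mu$, a product of Fej\'er kernels. For a continuous function $f$ on $\T^\infty$, put $Pf(z)=(\mu*f)(z^{N_1},z^{N_2},\ldots)$. Then $Pe_\gamma=\omega(\gamma)z^{\phi(\gamma)}$, so $P$ preserves integrals. If $f$ takes its values in $S^p$, Jensen's inequality gives $\norm{Pf(z)}_p^p\leq P(\norm{f(\cdot)}_p^p)(z)$. Thus $P$ is completely contractive from $L^p(\T^\infty)$ to $L^p(\T)$ for all $1<p<\infty$. By duality, so is its adjoint $P^*$ in the other direction. Finally,
$$
PM_\psi P^*=M_{\widetilde{\omega^2\psi}}\qquad\text{and}\qquad P^*M_{\tilde\psi}P=M_{\omega^2\psi}.
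$$
By (\ref{omega}), these symbols differ from $\tilde\psi$ and $\psi$ by summable functions, and a summable function defines a completely bounded multiplier.
\end{preuve}

In the rest of this section, $\Gamma=\bigoplus_{j\geq1}\Gamma_j$ is a direct sum of countable abelian groups. We denote by $s(\gamma)$ the number of nonzero components of $\gamma\in\Gamma$.

\begin{lemma}\label{lemproduct}
Let $\psi_j\in B(\Gamma_j)$ satisfy $\norm{\psi_j}_B\leq M$ and $\norm{\psi_j}_\infty\leq\varepsilon$ for all $j$. Then there exists $\Psi\in B(\Gamma)$ which coincides with $\psi_j$ on $\Gamma_j\setminus\{0\}$ for all $j$, with $\norm{\Psi}_B\leq8M$ and $\norm{\Psi}_\infty\leq2\varepsilon$.
\end{lemma}

\begin{preuve}
Write $\psi_j=\hat\mu_j$. The real and imaginary parts of $\mu_j$ satisfy the same assumptions. So it suffices to treat real measures, with the bounds $4M$ and $\varepsilon$.

Let $\mu_j=\mu_j^+-\mu_j^-$ be the Jordan decomposition. Add to $\mu_j^\pm/(2M)$ a multiple of the Haar measure so as to get a probability measure $\nu_j^\pm$. On $\Gamma_j\setminus\{0\}$, we have $|\hat\nu_j^\pm|\leq\frac12$ and $\hat\nu_j^+-\hat\nu_j^-=\psi_j/(2M)$. Let $\Psi$ be the Fourier transform of $2M\big(\bigotimes_j\nu_j^+-\bigotimes_j\nu_j^-\big)$. It has the required restrictions, $\norm{\Psi}_B\leq4M$ and $\Psi(0)=0$. If $s=s(\gamma)\geq1$, replacing the $s$ factors one at a time gives $|\Psi(\gamma)|\leq s2^{1-s}\varepsilon\leq\varepsilon$.
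\end{preuve}

We now pass from approximate idempotents to true ones. Approximations of this kind are familiar from Drury's work on Sidon sets \cite{Dru}.

\begin{prop}\label{propapprox}
Suppose $2<p<4$, $0<\varepsilon<1\leq M$ and $\varepsilon^{2/p}M^{1-2/p}<1$. For each $j$, let $A_j\subset\Gamma_j\setminus\{0\}$ and $\psi_j\in B(\Gamma_j)$ be such that
$$
\norm{\psi_j}_B\leq M,\qquad\psi_j=1\text{ on }A_j,\qquad0\leq\psi_j\leq\varepsilon\text{ on }\Gamma_j\setminus A_j.
$$
Let $A=\bigcup_jA_j\subset\Gamma$. Then $M_A$ is completely bounded on $L^p(G)$.
\end{prop}

\begin{preuve}
Put $\psi_{j,0}=\psi_j$ and $\psi_{j,k}=\psi_j^{k+1}-\psi_j^k$ for $k\geq1$. We have $\norm{\psi_{j,k}}_\infty\leq\varepsilon^k$, $\norm{\psi_{j,k}}_B\leq2M^{k+1}$ and $\sum_k\psi_{j,k}=1_{A_j}$. Let $\Psi_k$ be given by Lemma \ref{lemproduct} for the sequence $(\psi_{j,k})_j$. By (\ref{interp}),
$$
\sum_k\norm{M_{\Psi_k}}_{cb,p}\leq\sum_k(2\varepsilon^k)^{2/p}(16M^{k+1})^{1-2/p}<\infty.
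$$
So $\Psi=\sum_k\Psi_k$ defines a completely bounded multiplier. Moreover $1_A=1_\Sigma\Psi$, where $\Sigma=\{\gamma:s(\gamma)=1\}$.

It remains to consider $M_\Sigma$. The function $2^{-ks(\gamma)}$ is the Fourier transform of a product of probability measures. Hence $\chi_k=2^k(2^{-ks}-1_{\{0\}})$ satisfies $\norm{\chi_k}_B\leq2^{k+1}$ for $k\geq0$. It equals $1$ on $\Sigma$ and lies in $[0,2^{-k}]$ elsewhere. By (\ref{interp}),
$$
\norm{M_{\chi_{k+1}-\chi_k}}_{cb,p}\leq2^{-2k/p}\,2^{(k+3)(1-2/p)}.
$$
This is summable because $p<4$. Since $\chi_k\to1_\Sigma$, the multiplier $M_\Sigma$ is completely bounded.
\end{preuve}

\section{Number fields with many small primes}

Let $K$ be a totally real number field of degree $n$, with embeddings $\sigma_1,\ldots,\sigma_n$, ring of integers $\Ok$ and discriminant $d_K$. For $w\in K$, we write $\tr w=\sum_i\sigma_i(w)$ and $\norm{w}_1=\sum_i|\sigma_i(w)|$. For $a,a'\in K^d$, we write $\langle a,a'\rangle=a_1a_1'+\cdots+a_da_d'$. The norm of a nonzero prime ideal $\pp$ is $N\pp=|\Ok/\pp|$. For $R\geq1$, put
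$$
\Ok(R)=\big\{w\in\Ok:\ |\sigma_i(w)|\leq R\text{ for all }i\big\}.
$$

Our arithmetic input is the following consequence of \cite[Lemma 11]{Saw}.

\begin{thm}\label{thSawin}
Let $\mathcal T$ be a finite set of odd primes, an odd number of which are congruent to $3$ modulo $4$. Let $\mathcal S$ be a finite set of primes such that $|\mathcal T|+2|\mathcal S|+1\leq(|\mathcal T|-1)^2/4$. Then the field $\Q\big(\sqrt{\prod_{\ell\in\mathcal T}\ell}\,\big)$ has totally real, everywhere unramified finite extensions of arbitrarily large degree in which every prime ideal above an element of $\mathcal S$ has residue degree at most $2$ over $\Q$.
\end{thm}

Let $x$ be a large integer. We take for $\mathcal S$ the set of primes up to $x$. We take for $\mathcal T$ the prime $3$ together with the first $\lceil\sqrt x\,\rceil$ primes congruent to $1$ modulo $4$. The theorem applies since $|\mathcal S|=o(x)$. We denote by $\mathcal K_x$ the resulting family of fields, whose degrees are unbounded, and we put
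$$
H=H(x)=\exp\big(\sqrt x\,(\log x)^2\big).
$$
From now on, $o(1)$ denotes a quantity which tends to $0$ as $x\to\infty$, uniformly in $K\in\mathcal K_x$. In each application we will fix $x$ first and then let $n$ tend to infinity.

\begin{lemma}\label{lemfield}
Let $x$ be large enough and let $K\in\mathcal K_x$ have degree $n$.
\begin{enumerate}
\item For fixed $C,j\geq1$, we have $|\Ok(CH^j)|=H^{(j+o(1))n}$.
\item There is a random prime ideal $\pp$ of $\Ok$, with $N\pp\leq x^2$, such that for all nonzero $w\in\Ok$
\begin{equation}\label{hash}
\Prob(w\in\pp)\leq\frac3x\log\frac{\norm{w}_1}{n}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{preuve}
The embeddings identify $\Ok$ with a lattice of $\R^n$ of covolume $|d_K|^{1/2}=\Delta^n$, where $\Delta=(4\prod_{\ell\in\mathcal T}\ell)^{1/4}$. By the prime number theorem in arithmetic progressions, $\log\Delta=O(\sqrt x\log x)=o(\log H)$.

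Some translate of a cube of side $R$ contains at least $(R/\Delta)^n$ lattice points. Their differences with one of them belong to $\Ok(R)$. On the other hand, the norm of a nonzero element of $\Ok$ is a nonzero integer, so two lattice points differ by at least $1$ in some coordinate. Therefore $(R/\Delta)^n\leq|\Ok(R)|\leq(2R+1)^n$, which proves the first assertion.

Choose $\pp$ among the prime ideals above $\mathcal S$, with probability proportional to $\log N\pp$. We have $N\pp\leq x^2$. All ramification indices over $\Q$ are at most $2$, so
$$
\sum_\pp\log N\pp\geq\frac n2\sum_{\ell\leq x}\log\ell\geq\frac{nx}3.
$$
If $w\neq0$, the sum of $\log N\pp$ over the prime ideals containing $w$ is at most $\log\prod_i|\sigma_i(w)|$. By the inequality of arithmetic and geometric means, this is at most $n\log(\norm{w}_1/n)$.
\end{preuve}

\section{Idempotent multipliers}

Fix an integer $d\geq1$. For $K\in\mathcal K_x$ and an integer $m\geq0$, we consider the slice of paraboloid
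$$
A_{K,m}=\big\{(a,b)\in\Ok^d\times\Ok:\ b=\langle a,a\rangle,\ \tr b=m\big\}.
$$
The quadratic form $\tr\langle a,a\rangle=\sum_{i,j}\sigma_i(a_j)^2$ is positive definite. So $A_{K,m}$ is a finite subset of the group $\Ok^{d+1}\simeq\Z^{n(d+1)}$. We have $A_{K,0}=\{0\}$, and $0\notin A_{K,m}$ if $m\geq1$.

\begin{prop}\label{propupper}
Let $x$ be large enough, $K\in\mathcal K_x$ and $1\leq m\leq4dnH^2$. Then there exists $\psi\in B(\Ok^{d+1})$ such that
$$
\norm{\psi}_B\leq e^2x^d,\qquad\psi=1\text{ on }A_{K,m},\qquad0\leq\psi\leq x^{-1/2}(\log x)^3\text{ elsewhere}.
$$
\end{prop}

\begin{preuve}
With the random ideal of Lemma \ref{lemfield}, we put $\psi=\psi_1\psi_2\psi_3$, where
$$
\psi_1(a,b)=\Prob\big(b-\langle a,a\rangle\in\pp\big),\qquad
\psi_2(a,b)=\exp\Big(2-\frac{\tr\langle a,a\rangle+\norm{b}_1}{m}\Big),
$$
and $\psi_3$ is the indicator function of $\{(a,b):\tr b=m\}$. On $A_{K,m}$ all the numbers $\sigma_i(b)$ are nonnegative, so $\norm{b}_1=\tr\langle a,a\rangle=m$. The three factors are therefore equal to $1$ on this set.

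Let $k=\Ok/\pp$. On $k^d\times k$, the indicator function of $\{b=\langle a,a\rangle\}$ is the average of the functions $\chi(b)\chi(-\langle a,a\rangle)$ over the additive characters $\chi$ of $k$. By Parseval's identity and the Cauchy--Schwarz inequality, a unimodular function on $k^d$ has norm at most $|k|^{d/2}\leq x^d$ in $B(k^d)$. Averaging over $\pp$, we get $\norm{\psi_1}_B\leq x^d$.

The functions $e^{-t^2/m}$ and $e^{-|t|/m}$ are positive definite on $\R$. Hence $\psi_2$ is positive definite and $\norm{\psi_2}_B=e^2$. The support of $\psi_3$ is empty or a coset. This gives the bound on $\norm{\psi}_B$.

Now let $(a,b)\notin A_{K,m}$ with $\tr b=m$. Then $w=b-\langle a,a\rangle$ is nonzero. If $\tr\langle a,a\rangle+\norm{b}_1\geq mH$, we have $\psi(a,b)\leq e^{2-H}$. Otherwise $\norm{w}_1\leq mH\leq4dnH^3$, and (\ref{hash}) gives
$$
\psi(a,b)\leq\frac{3e^2}x\log(4dH^3).
$$
Both bounds are at most $x^{-1/2}(\log x)^3$ for large $x$.
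\end{preuve}

We turn to the lower estimate, which only uses scalar-valued functions.

\begin{prop}\label{proplower}
Suppose $2+\frac4d<q<\infty$. If $x$ is large enough, then for every $K\in\mathcal K_x$ there is an integer $0\leq m\leq4dnH^2$ such that
$$
\norm{M_{A_{K,m}}}_q\geq\frac{2^n}{4dnH^2+1}.
$$
\end{prop}

\begin{preuve}
By duality, we may work on $L^r$, where $\frac1r+\frac1q=1$. Let $R=4dH^2$. On the dual group of $\Ok$, put $u_\rho=\sum_{w\in\Ok(\rho)}e_w$ for $\rho\geq1$. These functions are real. We define
$$
F=\frac{u_H^2}{|\Ok(H)|}\qquad\text{and}\qquad F'=\frac{u_Ru_{2R}}{|\Ok(R)|}.
$$
We have $\norm{F}_1=1$ and $\norm{F}_\infty=|\Ok(H)|$. We also have $\norm{F'}_1\leq(|\Ok(2R)|/|\Ok(R)|)^{1/2}$ and $\norm{F'}_\infty=|\Ok(2R)|$. Let $f(s_1,\ldots,s_d,t)=F(s_1)\cdots F(s_d)F'(t)$. The inequality $\norm{\cdot}_r\leq\norm{\cdot}_1^{1/r}\norm{\cdot}_\infty^{1/q}$ and Lemma \ref{lemfield} give
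\begin{equation}\label{normf}
\norm{f}_r\leq H^{(\frac{d+2}q+o(1))n}.
\end{equation}

The Fourier coefficients $c(w)$ of $F$ are nonnegative, vanish outside $\Ok(2H)$ and have sum $|\Ok(H)|$. Hence
\begin{equation}\label{normc}
\norm{c}_2\geq|\Ok(H)|\,|\Ok(2H)|^{-1/2}=H^{(\frac12+o(1))n}.
\end{equation}
The Fourier coefficients of $F'$ are equal to $1$ on $\Ok(R)$. If $a\in\Ok(2H)^d$, then $\langle a,a\rangle\in\Ok(R)$, and its trace is an integer between $0$ and $nR$. It follows that
$$
g:=\sum_{0\leq m\leq nR}M_{A_{K,m}}f=\prod_{j=1}^dW(s_j,t),\qquad\text{where}\quad W(s,t)=\sum_wc(w)e_w(s)e_{w^2}(t).
$$

In a field of characteristic zero, the numbers $w+w'$ and $w^2+w'^2$ determine the unordered pair $\{w,w'\}$. Thus $\norm{W}_4^4\leq2\norm{c}_2^4$. By H\"older's inequality,
$$
\norm{W}_1\geq\norm{W}_2^3/\norm{W}_4^2\geq\norm{c}_2/\sqrt2.
$$
Using Jensen's inequality and (\ref{normc}), we obtain
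$$
\norm{g}_r\geq\norm{g}_1=\int\Big(\int|W(s,t)|\,ds\Big)^ddt\geq\norm{W}_1^d\geq H^{(\frac d2+o(1))n}.
$$
The assumption on $q$ means that $\frac d2>\frac{d+2}q$. Comparing with (\ref{normf}), we get $\norm{g}_r\geq2^n\norm{f}_r$ for large $x$. The sum defining $g$ has at most $nR+1$ terms, and the result follows.
\end{preuve}

\begin{preuve}[ of Theorem \ref{thA}]
Let $d=\lfloor\frac4{q-2}\rfloor+1$. Then $q>2+\frac4d$. Moreover $d\leq\frac{q+2}{q-2}$, so $d(p-2)<1$ and in particular $p<3$. Put $\varepsilon=x^{-1/2}(\log x)^3$ and $M=e^2x^d$. We have
$$
\varepsilon^{2/p}M^{1-2/p}=x^{\frac{d(p-2)-1}p+o(1)}.
$$
We fix $x$ so large that this quantity is less than $1$ and that Propositions \ref{propupper} and \ref{proplower} apply.

Choose fields $K_j\in\mathcal K_x$ with degrees tending to infinity. Proposition \ref{proplower} gives sets $A_j=A_{K_j,m_j}$ such that $\norm{M_{A_j}}_q\to\infty$. After discarding finitely many indices, we have $m_j\geq1$. Let $\Gamma_j=\Ok_{K_j}^{d+1}$. The set $A=\bigcup_jA_j$ is locally finite in $\bigoplus_j\Gamma_j\simeq\Z^{(\infty)}$.

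By Propositions \ref{propupper} and \ref{propapprox}, $M_A$ is completely bounded on $L^p(\T^\infty)$. It acts as $M_{A_j}$ on the functions with spectrum in $\Gamma_j$, so it is unbounded on $L^q(\T^\infty)$. We take $E=\phi(A)$, with the map of Proposition \ref{proptransfer}.
\end{preuve}

\section{The case of $\Lambda(p)_{cb}$-sets}

Let $U$ and $V$ be finite sets. We regard $I\subset U\times V$ as a bipartite graph, and we write $u\sim v$ when $(u,v)\in I$.

\begin{defi}
Let $\kappa,C>0$. We say that $I$ is $(\kappa,C)$-sparse if
$$
\sum_{u\sim v}\Tr(E_uF_v)\leq CL^{1+\kappa}h
$$
for all $L\geq1$, all integers $h\geq1$ and all matrices $E_u,F_v\in\Mat_h$ such that
$$
0\leq E_u\leq1,\qquad0\leq F_v\leq1,\qquad\sum_{u\in U}E_u\leq L,\qquad\sum_{v\in V}F_v\leq L.
$$
\end{defi}

For $h=1$, this bounds the number of edges between two sets of $L$ vertices. The definition is symmetric in $U$ and $V$. We first show that it implies a Khintchine type inequality.

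\begin{prop}\label{propsparse}
Suppose $2<p<\frac2\kappa$ and let $I$ be $(\kappa,C)$-sparse. Let $X=[x_{uv}]$ be a matrix supported in $I$, with entries in some $\Mat_N$. Put
$$
D=\Big(\bigoplus_u\sum_vx_{uv}x_{uv}^*\Big)\oplus\Big(\bigoplus_v\sum_ux_{uv}^*x_{uv}\Big).
$$
Then $\norm{X}_p\leq C'\norm{D}_{p/2}^{1/2}$, where $C'$ only depends on $p$, $\kappa$ and $C$.
\end{prop}

\begin{preuve}
Let $s_1\geq s_2\geq\cdots$ be the singular values of $X$. Let $\delta_1\geq\delta_2\geq\cdots$ be the eigenvalues of $D$, followed by zeros, and put $\bar\delta_j=(\delta_1+\cdots+\delta_j)/j$.

Fix $h\geq1$ not larger than the rank of $X$. By the singular value decomposition, there are isometries $A\colon\C^h\to\ell^2_U\ot\C^N$ and $B\colon\C^h\to\ell^2_V\ot\C^N$ such that $Y=AB^*$ satisfies
$$
\Tr(Y^*X)=s_1+\cdots+s_h\geq hs_h.
$$
Their blocks satisfy $\sum_uA_u^*A_u=\sum_vB_v^*B_v=1$. For $k\geq0$, we define the spectral projections
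$$
P_{k,u}=1_{[0,2^{-k}]}(A_uA_u^*)\qquad\text{and}\qquad Q_{k,v}=1_{[0,2^{-k}]}(B_vB_v^*).
$$
Put $P_k=\bigoplus_uP_{k,u}$, $Q_k=\bigoplus_vQ_{k,v}$ and $Y_k=P_kYQ_k$. Then $Y_0=Y$, and $Y_k=0$ for large $k$.

We apply the definition with $L=2^k$, $E_u=2^kA_u^*P_{k,u}A_u$ and $F_v=2^kB_v^*Q_{k,v}B_v$. This gives
\begin{equation}\label{massYk}
\sum_{u\sim v}\norm{(Y_k)_{uv}}_2^2=4^{-k}\sum_{u\sim v}\Tr(E_uF_v)\leq C2^{k(\kappa-1)}h.
\end{equation}
Since $Y_{k+1}=P_{k+1}Y_kQ_{k+1}$, we have $\Tr\big((Y_k-Y_{k+1})^*X\big)=\Tr(Y_k^*X_k)$, where
$$
X_k=X-P_{k+1}XQ_{k+1}=(1-P_{k+1})X+P_{k+1}X(1-Q_{k+1}).
$$
The projections are block diagonal, so $X_k$ is supported in $I$.

As $\sum_u\Tr(A_uA_u^*)=h$, the rank of $1-P_{k+1}$ is at most $2^{k+1}h$. Hence
$$
\norm{(1-P_{k+1})X}_2^2=\sum_u\Tr\Big((1-P_{k+1,u})\sum_vx_{uv}x_{uv}^*\Big)\leq2^{k+1}h\,\bar\delta_{2^{k+1}h}.
$$
The same bound holds for $\norm{X(1-Q_{k+1})}_2^2$. We sum over $k$, using (\ref{massYk}) and the Cauchy--Schwarz inequality, and we get
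$$
s_h\leq\frac1h\sum_{k\geq0}|\Tr(Y_k^*X_k)|\leq\sqrt{8C}\,\sum_{k\geq0}2^{k\kappa/2}\,\bar\delta_{2^{k+1}h}^{\,1/2}.
$$

The sequence $\bar\delta$ is nonincreasing, so $\sum_h\bar\delta_{jh}^{\,p/2}\leq\frac1j\sum_h\bar\delta_h^{\,p/2}$ for every integer $j\geq1$. Hardy's inequality gives $\norm{\bar\delta}_{p/2}\leq\frac p{p-2}\norm{D}_{p/2}$. Taking $\ell^p$-norms in $h$, we conclude that
$$
\norm{X}_p\leq\Big(\frac{8Cp}{p-2}\Big)^{1/2}\Big(\sum_{k\geq0}2^{k(\frac\kappa2-\frac1p)}\Big)\norm{D}_{p/2}^{1/2}.
$$
The series converges since $p<\frac2\kappa$.
\end{preuve}

Next we give a matrix version of the K\H{o}v\'ari--S\'os--Tur\'an estimate. Taken alone, it corresponds to $\kappa=\frac12$, that is, to the exponent $4$.

\begin{lemma}\label{lemKST}
Suppose that any two distinct elements of $V$ have at most $Z$ common neighbours. Let $0\leq E_u\leq1$ and $0\leq F_v\leq1$ in $\Mat_h$, and put $E=\sum_uE_u$ and $F=\sum_vF_v$. Then
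$$
\sum_{u\sim v}\Tr(E_uF_v)\leq\Tr E+\big(Z\,\Tr E\,\Tr F^2\big)^{1/2}.
$$
\end{lemma}

\begin{preuve}
The matrix $G_u=\sum_{v\sim u}F_v$ has the same nonzero eigenvalues as the block matrix $[F_v^{1/2}F_w^{1/2}]_{v,w\sim u}$. The latter is at most $1+O_u$, where $O_u$ is its off-diagonal part. By the min-max principle,
$$
\norm{(G_u-1)_+}_2^2\leq\norm{O_u}_2^2=\sum_{v,w\sim u,\ v\neq w}\Tr(F_vF_w).
$$
All the numbers $\Tr(F_vF_w)$ are nonnegative, so $\sum_u\norm{(G_u-1)_+}_2^2\leq Z\Tr F^2$. Since $G_u\leq1+(G_u-1)_+$ and $\norm{E_u}_2^2\leq\Tr E_u$, we have
$$
\Tr(E_uG_u)\leq\Tr E_u+(\Tr E_u)^{1/2}\norm{(G_u-1)_+}_2.
$$
We sum over $u$ and apply the Cauchy--Schwarz inequality.
\end{preuve}

To go below $\kappa=\frac12$, we apply this lemma in each class of a suitable partition of $V$.

\begin{prop}\label{propcells}
Let $Z\geq1$, $Q\geq2$ and $\theta>0$. Suppose that $I$ has the following properties.
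\begin{enumerate}
\item Any two distinct elements of $V$ have at most $Z$ common neighbours.
\item There is a random partition of $V$ into at most $Q$ classes such that, for each $(u,v)\notin I$, the class of $v$ contains a neighbour of $u$ with probability at most $Q^{-\theta}$.
\end{enumerate}
Then, for any $\kappa>\frac1{2+\theta}$, the set $I$ is $(\kappa,C)$-sparse, where $C$ only depends on $Z$, $Q$, $\theta$ and $\kappa$.
\end{prop}

\begin{preuve}
Let $L$, $h$, $E_u$ and $F_v$ be as in the definition, and let $S=\sum_{u\sim v}\Tr(E_uF_v)$. Let $k\geq0$ be the least integer such that $Q^k\geq L^{1/(2+\theta)}$.

The common refinement of $k$ independent copies of the partition has at most $Q^k$ classes. For such a class $J$, let $F_J=\sum_{v\in J}F_v$, and let $E_J$ be the sum of the $E_u$ over the vertices $u$ which have a neighbour in $J$. A pair $(u,v)\notin I$ contributes to $\sum_J\Tr(E_JF_J)$ with probability at most $Q^{-\theta k}$. Moreover $\sum_{u,v}\Tr(E_uF_v)\leq L^2h$, and all the terms are nonnegative. So we can fix a partition such that
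\begin{equation}\label{goodpartition}
\sum_J\Tr(E_JF_J)\leq S+Q^{-\theta k}L^2h.
\end{equation}

Let $\nu=\lceil\log_2L\rceil+1$. We consider the projections
$$
\pi_{J,0}=1_{[0,1]}(F_J)\qquad\text{and}\qquad\pi_{J,i}=1_{(2^{i-1},2^i]}(F_J),\quad1\leq i<\nu.
$$
They add up to $1$, since $F_J\leq L$. By the Cauchy--Schwarz inequality, we have $F_v\leq\nu\sum_i\pi_{J,i}F_v\pi_{J,i}$. Hence $S\leq\nu\sum_{J,i}S_{J,i}$, where
$$
S_{J,i}=\sum_{v\in J,\ u\sim v}\Tr\big((\pi_{J,i}E_u\pi_{J,i})(\pi_{J,i}F_v\pi_{J,i})\big).
$$

For $i=0$, we simply have $S_{J,0}\leq\Tr(E_JF_J\pi_{J,0})\leq\Tr(E_J\pi_{J,0})$. For $i\geq1$, write $\pi=\pi_{J,i}$. We apply Lemma \ref{lemKST} to the matrices $\pi E_u\pi$ and $\pi F_v\pi$, where $v\in J$ and $u$ has a neighbour in $J$. Since $F_J^2\pi\leq2^iF_J\pi$ and $2^i\pi\leq2F_J\pi$, we get
\begin{align*}
S_{J,i}&\leq\Tr(E_J\pi)+\big(Z\,\Tr(E_J\pi)\Tr(F_J^2\pi)\big)^{1/2}\\
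&\leq\Tr(E_J\pi)+\big(2Z\,\Tr(E_JF_J\pi)\Tr(F_J\pi)\big)^{1/2}.
\end{align*}
We have $\sum_J\Tr E_J\leq Q^kLh$ and $\sum_J\Tr F_J\leq Lh$. The Cauchy--Schwarz inequality and (\ref{goodpartition}) therefore give
$$
S\leq\nu Q^kLh+\nu\big(2ZLh\,(S+Q^{-\theta k}L^2h)\big)^{1/2}.
$$
As $\nu(2ZLhS)^{1/2}\leq\frac S2+\nu^2ZLh$, we deduce that
$$
S\leq2Lh\Big(\nu Q^k+\nu^2Z+\nu\sqrt{2Z}\,Q^{-\theta k/2}L^{1/2}\Big).
$$
By the choice of $k$, we have $Q^k\leq QL^{1/(2+\theta)}$ and $Q^{-\theta k/2}L^{1/2}\leq L^{1/(2+\theta)}$. The factors $\nu$ are logarithmic in $L$, and the result follows.
\end{preuve}

We now construct graphs with these two properties and with many edges.

\begin{prop}\label{propgraphs}
Let $d\geq1$ be an integer. Suppose $0<\theta<\frac1{4d+4}$ and $4+\frac2d<q<\infty$. Then there are numbers $Z$, $Q$ and a sequence of finite graphs $I_j\subset U_j\times V_j$ which satisfy the assumptions of Proposition \ref{propcells} with $Z$, $Q$ and $\theta$, and such that the matrix units $e_{uv}$ satisfy
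\begin{equation}\label{blowup}
\Bnorm{\sum_{(u,v)\in I_j}e_{uv}}_q\Big/\big\|(e_{uv})_{(u,v)\in I_j}\big\|_{CR_q}\longrightarrow\infty.
\end{equation}
\end{prop}

\begin{preuve}
Choose $0<\eta<1$ such that $(1-\eta)\frac d2>\frac{2d+1}q$, and put $Z=\lceil4/\eta\rceil$. Let $x$ be large and $K\in\mathcal K_x$. Put
$$
R=dH^{d+1},\qquad\beta=|\Ok(H^d)|,\qquad N=\lfloor\beta^{1-\eta}\rfloor.
$$
Let $\xi_1,\ldots,\xi_N$ be independent uniform elements of $\Ok(H^d)^d$. We consider the equations
$$
\langle\xi,a\rangle=b,\qquad\text{where }a\in\Ok(2H)^d\setminus\{0\}\text{ and }b\in\Ok(4R).
$$
By Lemma \ref{lemfield}, there are at most $H^{(2d+1+o(1))n}\leq\beta^4$ of them. A given $\xi_i$ solves a given equation with probability at most $1/\beta$. So the probability that some equation is solved for $Z+1$ values of $i$ is at most $\beta^4(N/\beta)^{Z+1}<1$. We fix $\xi_1,\ldots,\xi_N$ for which this does not happen.

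We define $U=\{1,\ldots,N\}\times\Ok(R)$ and $V=\Ok(H)^d\times\Ok(2R)$, with
$$
(i,c)\sim(a,b)\quad\Longleftrightarrow\quad b=\langle\xi_i,a\rangle+c.
$$
Suppose that two distinct elements $(a,b)$ and $(a',b')$ of $V$ have a common neighbour $(i,c)$. Then $a\neq a'$ and $\langle\xi_i,a-a'\rangle=b-b'$. This leaves at most $Z$ values of $i$, and $i$ determines $c$. So the first assumption holds.

We partition $V$ by reduction modulo the random ideal $\pp$ of Lemma \ref{lemfield}. There are at most $Q=x^{2d+2}$ classes. If $(i,c)$ and $(a,b)$ are not adjacent, then $w=b-\langle\xi_i,a\rangle-c$ is a nonzero element of $\Ok(4R)$. If the class of $(a,b)$ contains a neighbour of $(i,c)$, then $w\in\pp$. By (\ref{hash}), this has probability at most $\frac3x\log(4R)=x^{-1/2+o(1)}$. Since $(2d+2)\theta<\frac12$, the second assumption holds for large $x$.

Each element of $U$ has exactly $|\Ok(H)|^d$ neighbours, and each element of $V$ has at most $N$. So all the degrees are at most $H^{(d+o(1))n}$. Moreover,
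$$
|U|=H^{(2d+1-\eta d+o(1))n}\qquad\text{and}\qquad|V|=H^{(2d+1+o(1))n}.
$$
The matrices $\sum_{u\sim v}e_{uv}e_{uv}^*$ and $\sum_{u\sim v}e_{uv}^*e_{uv}$ are diagonal, with the degrees as entries. Hence the denominator in (\ref{blowup}) is at most $H^{(\frac d2+\frac{2d+1}q+o(1))n}$. Testing on constant vectors, we see that the numerator is at least
$$
\frac{|I|}{\sqrt{|U||V|}}=H^{(d-\frac{\eta d}2+o(1))n}.
$$
By the choice of $\eta$, the quotient is at least $2^n$ for large $x$. We fix such an $x$ and take a sequence of fields in $\mathcal K_x$ with degrees tending to infinity.
\end{preuve}

\begin{preuve}[ of Theorem \ref{thB}]
Let $d=\lfloor\frac2{q-4}\rfloor+1$. Then $q>4+\frac2d$. Moreover $2d+2\leq\frac{4q-12}{q-4}$, so $p-4<\frac1{2d+2}$. We can therefore choose $\theta$ and $\kappa$ such that
$$
\frac{p-4}2<\theta<\frac1{4d+4}\qquad\text{and}\qquad\frac1{2+\theta}<\kappa<\frac2p.
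$$
Let $I\subset U\times V$ be the disjoint union of the graphs $I_j$ of Proposition \ref{propgraphs}. By Proposition \ref{propcells}, these graphs and their transposes are $(\kappa,C)$-sparse with one constant $C$.

Let $(x_{uv})$ be a finitely supported family of matrices indexed by $I$. We apply Proposition \ref{propsparse} to each block and add the $p$-th powers. For positive matrices $y_i$, we have $\sum_i\Tr y_i^{p/2}\leq\Tr(\sum_iy_i)^{p/2}$. We obtain a constant $C''$ such that
\begin{equation}\label{twomatrices}
\Bnorm{\sum e_{uv}\ot x_{uv}}_p+\Bnorm{\sum e_{vu}\ot x_{uv}}_p\leq C''\norm{(x_{uv})}_{CR_p}.
\end{equation}

We index the coordinates of $\T^\infty$ by the disjoint union of $U$ and $V$. Let $A\subset\Z^{(\infty)}$ be the set of the characters $z_uz_v$, where $(u,v)\in I$. It is locally finite. We apply the noncommutative Khintchine inequality in the variables $z_u$, and then in the variables $z_v$. This shows that $\norm{\sum x_{uv}z_uz_v}_{L^p(\T^\infty,S^p)}$ is at most a constant multiple of
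$$
\norm{(x_{uv})}_{CR_p}+\Bnorm{\sum e_{uv}\ot x_{uv}}_p+\Bnorm{\sum e_{vu}\ot x_{uv}}_p.
$$
By (\ref{twomatrices}), $A$ is a $\Lambda(p)_{cb}$-set.

For scalar coefficients and any exponent $2<r<\infty$, each of these three terms is at most $(\sum|x_{uv}|^2)^{1/2}$. So $A$ is a $\Lambda(r)$-set.

Finally, at each point of $\T^\infty$ the matrix $\sum_{(u,v)\in I_j}e_{uv}z_uz_v$ has the same singular values as $\sum_{(u,v)\in I_j}e_{uv}$. By (\ref{blowup}), $A$ is not a $\Lambda(q)_{cb}$-set. Lemma \ref{lemHar} and Proposition \ref{proptransfer} carry these three properties over to $E=\phi(A)$.
\end{preuve}

\section{Final remarks}

Both theorems have counterparts for Schur multipliers. Following \cite{Har} and \cite{HNO}, a set $I\subset\N\times\N$ is called a complete $\sigma(p)$-set if it satisfies the conclusion of Proposition \ref{propsparse} for some constant $C'$ and all finitely supported matrices. It is a $\sigma(p)$-set if this holds for scalar entries.

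\begin{cor}\label{corSchur}
\begin{enumerate}
\item Suppose that $p$ and $q$ are as in Theorem \ref{thA}. Then there exists an idempotent Schur multiplier which is completely bounded on $S^p$ and unbounded on $S^q$.
\item Suppose that $p$ and $q$ are as in Theorem \ref{thB}. Then there exists a complete $\sigma(p)$-set which is not a $\sigma(q)$-set.
\end{enumerate}
\end{cor}

\begin{preuve}
Let $E$ be given by Theorem \ref{thA} and let $1<r<\infty$. By the transference theorem of \cite{NeR}, the completely bounded norm on $S^r_\Z$ of the Schur multiplier $[1_E(i-j)]$ equals $\norm{M_E}_{cb,r}$. Consider the symbol $\big((i,k),(j,l)\big)\mapsto1_E(i-j)$ on $(\Z\times\N)^2$. Its norm and its completely bounded norm on $S^r_{\Z\times\N}$ are both equal to this number. Taking $r=p$ and $r=q$ gives the first assertion.

For the second one, take the graph $I$ from the proof of Theorem \ref{thB}. Proposition \ref{propsparse}, applied to each block, shows that it is a complete $\sigma(p)$-set. By (\ref{blowup}), the inequality fails for the exponent $q$ on the adjacency matrices of the graphs $I_j$.
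\end{preuve}

We end with what our method does not give. There is a gap between $p$ and $q$ in both theorems. In Theorem \ref{thA}, the ratio $(q-2)/(p-2)$ can be brought close to $4$ but no lower. This reflects (\ref{hash}): a residue field of size $x^2$ only provides an error probability of about $x^{-1/2}$. Moreover, the sets of Theorem \ref{thB} fail the inequality for the exponent $q$ only with matrix coefficients. Finally, Proposition \ref{propcells} starts from a bound on common neighbours, which already gives all exponents below $4$. We therefore leave the following open.

\begin{quest}
Is every $2<p<\infty$ the critical exponent of a completely bounded idempotent multiplier? Is there a $\Lambda(p)_{cb}$-set, for some $p>2$, which is not a $\Lambda(4)_{cb}$-set?
\end{quest}

\end{document}
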